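# A short proof that unstable dp-finite fields have a unique definable V-topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson proved that on an unstable field of characteristic 0 and dp-rank 2 the canonical topology is definable and there is a unique definable V-topology. He later extended this to all finite ranks and all characteristics. We give a short proof of the general statement, including the construction of the canonical topology. No earlier result about NIP fields is used.

## 1. Introduction

Fields may carry extra structure. A topology is *definable* if it has a uniformly definable basis of open sets. Ring topologies, and in particular field topologies and V-topologies, are by convention Hausdorff and non-discrete.

**Theorem.** *Let $K$ be an unstable field of finite dp-rank $n$.*

1. *The sets $X-X=\{x-y:x,y\in X\}$, for definable $X\subseteq K$ of dp-rank $n$, form a neighbourhood basis of $0$ for a field topology, called the canonical topology.*
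2. *The canonical topology is definable.*
3. *$K$ has exactly one definable V-topology.*

Parts 2 and 3, for $n=2$ and characteristic 0, are the main theorem of [IV] (Theorem 1.5 there). That paper also contains a counterexample to the valuation conjecture and a description of rank 2 topologies by derivations. We neither use nor reprove those results.

### Previous proofs

The whole Theorem is due to Johnson. Part 1 is proved in [I, II], through the theory of broad, quasi-minimal, critical and heavy sets. The rank 2 case of parts 2 and 3 is proved in [IV] by analysing the 2-inflators of [III].

The simplest previous proof that I know is in [V, Theorems 1.4 and 6.3] and [VI, Theorem 1.5], and it covers all finite ranks. It takes [I, II] as input, develops golden lattices and topologies of finite weight, and decomposes such topologies into independent local components. It is surveyed in [An], and [VI] is still the reference given in recent work [JY].

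### What is new

The contribution is the proof. Beyond basic model theory and algebra, it needs only the subadditivity of dp-rank and of op-dimension, which hold in every NIP theory. Four short arguments replace the machinery.

| Step | Previous route | Route here |
|---|---|---|
| Constructing the topology | Heavy sets, definability of heaviness, and its equivalence with full rank | One maximal shattered tuple (Lemma 3.2) |
| Hausdorffness | A separate analysis leading to finite Morley rank | The same lemma, applied to op-dimension (Lemma 3.3, Proposition 3.5) |
| Definability | Uniform bounds on $G/G^{00}$ and lattices of type-definable groups | One maximal ict-pattern (Proposition 4.1) |
| The V-topology | Coarsening and decomposition theorems for topologies of finite weight | A direct proof that one integral closure is a valuation ring (Proposition 5.2) |

Several ideas are Johnson's, although everything we need from them is proved here. The sets $\Delta(X)$, and the use of NIP on translates of a set, come from [I]. The openness of squaring comes from [II]. The ring of bounded elements and Lemma 5.1(c) come from [V, VI]. The plan of combining squaring with density in the integral closure comes from [VI], following the density argument of [IV, §5.4]. Our proof of density applies the "guarding" argument of [V, §5] to a different family of modules. The set $D$ in Section 5 generalizes a set used in [IV, §6.4].

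## 2. Background

Work in a monster model $\mathbb K\succeq K$. Its theory is NIP, because the dp-rank is finite. "Definable" allows parameters from $\mathbb K$, and $K$-definable sets are identified with their sets of $\mathbb K$-points. Operations on sets, such as $X-Y$, $XY$ and $X/Y$, are elementwise. We write $X^{-1}$ for the set of inverses of the non-zero elements of $X$, and $[k]=\{1,\dots,k\}$.

### Two ranks

An *ict-pattern of depth $r$* in a type-definable set $X$ consists of formulas $\varphi_1,\dots,\varphi_r$, parameters $b_{ij}$ for $i\in[r]$ and $j\in\omega$, and points $a_\eta\in X$ for $\eta\in\omega^r$, such that
$$\varphi_i(a_\eta,b_{ij})\iff \eta(i)=j.$$
An *ird-pattern* is defined in the same way with $\eta(i)\le j$ on the right. The *dp-rank* and the *op-dimension* of $X$ are the suprema of the depths of its ict-patterns and its ird-patterns, respectively. By compactness, a pattern exists as soon as the same formulas admit finite patterns, with $[k]$ in place of $\omega$, for every $k$.

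Let $\operatorname{rk}$ be either rank, and let $\operatorname{rk}(a/A)$ be the rank of $\operatorname{tp}(a/A)$. We use the following standard properties; see [Si1, Chapter 4], [GH] and [Si2, §4].

* **(R1)** Rank is monotone, is preserved by definable bijections, and vanishes on finite sets. For definable $X,Y$ we have $\operatorname{rk}(X\cup Y)=\max(\operatorname{rk}X,\operatorname{rk}Y)$ and, if both are non-empty, $\operatorname{rk}(X\times Y)\ge\operatorname{rk}X+\operatorname{rk}Y$.
* **(R2)** If $X$ is $A$-definable and $\operatorname{rk}X\ge r$ for an integer $r\geq1$, then some $a\in X$ has $\operatorname{rk}(a/A)\ge r$.
* **(R3)** $\operatorname{rk}(a,b/A)\le\operatorname{rk}(a/Ab)+\operatorname{rk}(b/A)$.

For dp-rank, (R3) is due to Kaplan, Onshuus and Usvyatsov [KOU]. For op-dimension it is due to Guingona and Hill [GH, Theorem 2.2]; see also [Si2, Proposition 4.4]. These properties imply that the image of a definable set under a finite-to-one definable map has at least the rank of that set.

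Both ranks satisfy $1\le\operatorname{rk}(\mathbb K)\le n$. Indeed, an unstable theory has a formula $\varphi(x,y)$ with the order property in which $x$ is a single variable, and this gives an ird-pattern of depth 1. Moreover, any ird-pattern gives an ict-pattern of the same depth, using $\varphi_i(x,b_{i,j+1})\wedge\neg\varphi_i(x,b_{ij})$.

### Bounded sets

We recall some elementary facts about ring topologies on a field $L$ [PZ, §§2–3]. A *neighbourhood* means a neighbourhood of $0$, not necessarily open, unless another point is named.

A set $B$ is *bounded* if for each neighbourhood $U$ there is $c\ne0$ with $cB\subseteq U$. Equivalently, for each neighbourhood $U$ there is a neighbourhood $U'$ with $U'B\subseteq U$. Finite sets are bounded, and $L$ is not. Unions, sums, differences and products of two bounded sets are bounded.

A set $B$ is a bounded neighbourhood exactly when $\{aB:a\ne0\}$ is a neighbourhood basis. We then say that $B$ *generates* the topology. In that case the bounded sets are the subsets of the sets $aB$. Another set generates the same topology exactly when it is *co-embeddable* with $B$, meaning that each of the two contains a non-zero multiple of the other.

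A topology generated by a definable set $B$ is definable. Indeed, the interior $B^\circ=\{x:\exists a\ne0\ (x+aB\subseteq B)\}$ is definable, and the sets $aB^\circ+b$ with $a\neq0$ form a basis.

A *V-topology* is a field topology in which $(L\setminus U)^{-1}$ is bounded for every neighbourhood $U$. Every valuation ring of $L$ other than $L$ generates a V-topology. The statements "$B$ generates a field topology" and "$B$ generates a V-topology" are first-order in $B$.

## 3. The canonical topology

Fix either of the two ranks and put $d=\operatorname{rk}(\mathbb K)$. Call a definable subset of $\mathbb K$ *big* if it has rank $d$, and *negligible* otherwise. Finite unions of negligible sets are negligible. Write $X\subseteq^*Y$ if $X\setminus Y$ is negligible.

Let $G$ be the additive or the multiplicative group of $\mathbb K$. Until the end of Lemma 3.2 we write $G$ additively and consider only subsets of $G$. For definable $X,Y$ put
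$$\Delta(X,Y)=\{t\in G: X\cap(Y+t)\text{ is big}\},\qquad \Delta(X)=\Delta(X,X).$$
We do not assume that these sets are definable. The set $\Delta(X)$ is symmetric, is contained in $X-X$, and is unchanged when $X$ is translated.

**Lemma 3.1.** *If $X$ and $Y$ are big and $A$-definable, then $\Delta(X,Y)$ contains an element $c$ with $\operatorname{rk}(c/A)=d$.*

*Proof.* Take $(a,b)\in X\times Y$ with $\operatorname{rk}(a,b/A)\ge2d$, and let $c=a-b$. Then
$$2d\le\operatorname{rk}(a,c/A)\le\operatorname{rk}(a/Ac)+\operatorname{rk}(c/A),$$
so both summands equal $d$. The $Ac$-definable set $X\cap(Y+c)$ contains $a$, so it is big. ∎

If $c\in\Delta(X,Y)$ and $W=X\cap(Y+c)$, then
$$\Delta(W)\subseteq\Delta(X)\cap\Delta(Y)\qquad\text{and}\qquad c+\Delta(W)\subseteq\Delta(X,Y).\tag{1}$$
The second inclusion holds because $W\cap(W+t)\subseteq X\cap(Y+c+t)$.

Call $U\subseteq G$ *open* if for every $c\in U$ there is a big $W$ with $c+\Delta(W)\subseteq U$. By Lemma 3.1 and the first inclusion in (1), this defines a translation-invariant, non-discrete topology on $G$. By the second inclusion, every $\Delta(X,Y)$ is open. In particular, the sets $\Delta(W)$ with $W$ big form a neighbourhood basis.

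**Lemma 3.2.** *For every big $X$ there is a big $Y$ such that*
$$Z=\{t\in G:Y+t\subseteq^*X\}$$
*is a neighbourhood of $0$.*

*Proof.* Choose $t_1,\dots,t_k\in G$, with $k\ge0$ maximal, such that all the $2^k$ sets
$$Y_s=\{x\in X:\text{for all }i\in[k],\ \ x+t_i\in X\iff i\in s\}\qquad(s\subseteq[k])$$
are big. The maximum exists because the formula $x+y\in X$ is NIP. Let $Z_s=\{t:Y_s+t\subseteq^*X\}$. This set is closed, since its complement is $\Delta(G\setminus X,Y_s)$.

Suppose $t\in\bigcap_s\Delta(Y_s)$. Then $\{x\in Y_s:x+t\in X\}$ is big for every $s$, as it contains $Y_s\cap(Y_s-t)$. By maximality of $k$, the set $\{x\in Y_s:x+t\notin X\}$ is negligible for some $s$. That is, $t\in Z_s$.

Thus finitely many closed sets $Z_s$ cover a non-empty open set. So some $Z_s$ has an interior point $c$. Take $Y=Y_s+c$. ∎

From now on, additive notation and $\Delta$ refer to $(\mathbb K,+)$, and $\tau$ is the topology just defined on that group. Multiplication by $a\ne0$ is a homeomorphism, because $\Delta(aX)=a\Delta(X)$. Since $\tau$ is non-discrete, it follows that
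$$\text{for every neighbourhood }U\text{ and finite set }F\text{ there is }a\ne0\text{ with }aF\subseteq U.\tag{2}$$

**Lemma 3.3.** *A definable set $X\subseteq\mathbb K$ is big if and only if it contains an affine copy $aF+b$, with $a\ne0$, of every finite set $F\subseteq\mathbb K$.*

*Proof.* Suppose $X$ is big, and take $Y,Z$ from Lemma 3.2 for the additive group. Choose $a\ne0$ with $aF\subseteq Z$. Then $Y\subseteq^*\bigcap_{f\in F}(X-af)$, so this intersection contains a point $b$. Hence $aF+b\subseteq X$.

Conversely, suppose the condition holds. By saturation, $X$ contains an affine copy of every countable set. Applying this to the set of points of a pattern of depth $d$ in $\mathbb K$ shows that $X$ has rank $d$. ∎

The condition in Lemma 3.3 does not mention the rank. Therefore **dp-rank and op-dimension give the same big sets**, and the same topology $\tau$. Also, by (2), every definable set with non-empty interior is big.

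**Lemma 3.4.** *For either group $G$, the set $Z$ in Lemma 3.2 contains a big set.*

*Proof.* Let $Y_t$ be the translate of $Y$ by $t$ in $G$. By Lemma 3.1, the neighbourhood $Z$ contains an element $c$ of rank $d$ over some set $A$ defining $X$ and $Y$. The set $Y_c\setminus X$ is negligible. By Lemma 3.3, for some $k$ the element $t=c$ satisfies the following condition: there is a $k$-element set of which $Y_t\setminus X$ contains no affine copy.

This condition on $t\in G$ is a formula over $A$. The set it defines is big because it contains $c$, and lies in $Z$ by Lemma 3.3. ∎

**Proposition 3.5.** *The topology $\tau$ is a Hausdorff non-discrete ring topology, and the sets $X-X$ with $X$ big form a neighbourhood basis.*

*Proof.* Let $X$ be big. Take $Y,Z$ from Lemma 3.2 for the additive group, and a big set $E\subseteq Z$. Note that $Y\subseteq^*X$, as $0\in Z$.

*Subtraction.* If $s\in\Delta(Y)$ and $t\in Z$, then $Y\cap(Y+s)\subseteq^*X\cap(X+s-t)$. Hence $\Delta(Y)-Z\subseteq\Delta(X)$. So $\tau$ is a group topology.

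*The basis.* If $s,t\in E$, then $Y+s\subseteq^*X\cap(X+s-t)$. Hence $E-E\subseteq\Delta(X)\subseteq X-X$. So the difference sets of big sets form a neighbourhood basis.

*Multiplication.* Apply Lemmas 3.2 and 3.4 to $X\setminus\{0\}$ in $\mathbb K^\times$. We get big sets $Y',E'\subseteq\mathbb K^\times$ with $uY'\subseteq^*X$ for all $u\in E'$. For such $u$ we have $u\Delta(Y')=\Delta(uY')\subseteq\Delta(X)$. Hence
$$(E'-E')\,\Delta(Y')\subseteq\Delta(X)-\Delta(X).$$
So multiplication is continuous at $(0,0)$. Since multiplication by each constant is continuous, multiplication is continuous everywhere.

*Hausdorffness.* Take an ird-pattern of maximal depth in $\mathbb K$. By compactness we may index it by $\mathbb Z$ instead of $\omega$. The set $P=\varphi_1(\mathbb K,b_{1,0})$ contains the points $a_\eta$ with $\eta(1)\le0$, and its complement $Q$ contains those with $\eta(1)>0$. So both have full op-dimension, and both are big.

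By Lemma 3.1, some $W=P\cap(Q+c)$ is big. As $W-c\subseteq Q$ is disjoint from $W$, we have $c\notin\Delta(W)$, and in particular $c\neq0$. By scaling, every non-zero element lies outside some neighbourhood. ∎

**Lemma 3.6.** *If $X\subseteq\mathbb K^\times$ is big, then $X/X$ is a $\tau$-neighbourhood of $1$.*

*Proof.* Take $Y,Z$ from Lemma 3.2 for the additive group. Choose a definable neighbourhood $N_0$ with $N_0-N_0\subseteq Z$. By Lemma 3.1, some translate $N$ of $N_0$ meets $Y$ in a big set.

We claim that $N\subseteq^*X$. Otherwise Lemma 3.1 gives $t$ such that $(N\setminus X)\cap((N\cap Y)+t)$ is big. Then $t\in N-N\subseteq Z$, although $(Y+t)\setminus X$ is big. This contradicts the definition of $Z$.

Let $a\ne0$ be an interior point of $N$. For all $u$ close enough to $1$, the point $ua$ is interior to both $N$ and $uN$. Then $N\cap uN$ is big, hence so is $X\cap uX$. Thus $u\in X/X$. ∎

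## 4. Definability

**Proposition 4.1.** *The topology $\tau$ has a definable bounded neighbourhood.*

*Proof.* Say that a neighbourhood $N$ *carries depth $r$* if there are formulas $\varphi_1,\dots,\varphi_r$ with the following property. For every $k$ there are points $a_\eta$ for $\eta\in[k]^r$, and parameters $b_{ij}$ for $i\in[r]$ and $j\in[k]$, such that
$$\varphi_i(a_\eta+v,\,b_{ij})\iff\eta(i)=j\qquad\text{for all }v\in N.\tag{3}$$
Every neighbourhood carries depth $0$. Taking $v=0$ shows that none carries depth greater than $n$. Choose $N$ and $r$ with $r$ as large as possible, and a definable neighbourhood $B$ with $B+B\subseteq N$. We show that $B$ is bounded.

Let $U_0$ be a neighbourhood. Choose definable neighbourhoods $U_1,U_2,U_3$ with
$$U_{i+1}-U_{i+1}\subseteq U_i\qquad\text{and}\qquad U_{i+1}+U_{i+1}U_{i+1}\subseteq U_i\qquad(i=0,1,2).$$
It suffices to find $c\ne0$ and a finite set $F$ with $cB\subseteq F+U_1$. For then we can choose a non-zero $c'\in U_1$ with $c'F\subseteq U_1$, and obtain $c'cB\subseteq U_1+U_1U_1\subseteq U_0$.

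Suppose that there are no such $c$ and $F$. Given $k$, take a pattern as in (3). Choose a non-zero $c\in U_3$ with $ca_\eta\in U_3$ for all $\eta$. By our supposition, we can successively choose $s_1,\dots,s_k\in B$ with $cs_l\notin cs_j+U_1$ for $j<l$. The sets $cs_j+U_2$ are then pairwise disjoint.

Consider a point $x=a_\eta+s_l+v$ with $v\in B\cap U_3$. We have $s_l+v\in N$ and $cx\in cs_l+U_3+U_3U_3\subseteq cs_l+U_2$. Therefore
$$\varphi_i(x,b_{ij})\iff\eta(i)=j,\qquad\qquad c(x-s_j)\in U_2\iff l=j.$$
So the points $a_\eta+s_l$ form a pattern as in (3) for the neighbourhood $B\cap U_3$, with the additional formula $y(x-z)\in U_2$ and its parameters $(y,z)=(c,s_j)$. Neither this formula nor $B\cap U_3$ depends on $k$. Thus $B\cap U_3$ carries depth $r+1$, a contradiction. ∎

Johnson [Jo] proves that every definable ring topology on an NIP field has a bounded neighbourhood. That result assumes a uniformly definable basis, which is what we had to establish here.

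**Proof of parts 1 and 2 of the Theorem.** Let $B$ be a definable bounded neighbourhood.

We first check that $\tau$ is a field topology. By Lemma 3.1 in $\mathbb K^\times$, some $X=B\cap cB^{-1}$ with $c\neq0$ is big. By Lemma 3.6, the set $U=X/X$ is a neighbourhood of $1$. It is closed under inversion, and it is bounded because $U\subseteq c^{-1}BB$. For $u\in U$ we have $u^{-1}-1\in(1-u)U$. So inversion is continuous at $1$, and hence on all of $\mathbb K^\times$.

Next we descend to $K$. Write $B=\theta(\mathbb K,b)$, and consider the set of $b'$ such that $\theta(\mathbb K,b')$ generates $\tau$. This set is definable, since the condition says that $\theta(\mathbb K,b')$ is co-embeddable with $B$. It is invariant under automorphisms, since $\tau$ is. So it is $\emptyset$-definable and has a point in $K$. **From now on we take $B$ to be $K$-definable.**

As $K\preceq\mathbb K$, the set $B\cap K$ generates a field topology on $K$, and this topology is definable. For each big $K$-definable $X$, there is $a\ne0$ with $aB\subseteq X-X$, and we can take $a\in K$. Conversely, for each $a\in K^\times$ there is $a'\in K^\times$ with $a'B-a'B\subseteq aB$, and $a'B$ is big. So this topology has the neighbourhood basis described in part 1. ∎

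## 5. The V-topology

Define subsets of $\mathbb K$ by
$$R=\bigcup_{a\in K^\times}aB,\qquad J=\bigcap_{a\in K^\times}aB.$$
Since $K\preceq\mathbb K$, the set $R$ is the union of all $K$-definable bounded sets, and $J$ is the intersection of all $K$-definable neighbourhoods. Write $\wp(x)=x^2-x$.

**Lemma 5.1.**

* **(a)** *$R$ is a ring containing $K$, with fraction field $\mathbb K$. The set $J$ is a non-zero ideal of $R$, and $1+J\subseteq R^\times$.*
* **(b)** *$J\subseteq\wp(J)$.*
* **(c)** *Among any $x_0,\dots,x_n\in\mathbb K$, one is an $R$-linear combination of the others.*

*Proof.* (a) The closure properties of bounded sets show that $R$ is a ring containing $K$. For $x\ne0$, the neighbourhood $B\cap x^{-1}B$ has a non-zero element, so $x$ lies in the fraction field of $R$.

Given a $K$-definable neighbourhood $U$ and a $K$-definable bounded set $B'$, there is $a\in K^\times$ with $aB-aB\subseteq U$ and $aBB'\subseteq U$. So $J$ is an ideal. It is non-zero by saturation and non-discreteness. Finally, $\{z\ne-1:(1+z)^{-1}\in1+B\}$ is a $K$-definable neighbourhood, so it contains $J$. Thus $1+J\subseteq R^\times$.

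(b) By saturation, it suffices to show that $\wp(U)$ is a neighbourhood whenever $U$ is.

Suppose the characteristic is not 2. Choose a definable neighbourhood $X\subseteq\mathbb K^\times$ of $1$ with $X/X\subseteq1-2U$. The set $X'=\{x^2:x\in X\}$ is big, because squaring is finite-to-one. Since $1+4\wp(u)=(1-2u)^2$, we have $1+4\wp(U)\supseteq X'/X'$. Now apply Lemma 3.6.

In characteristic 2, choose a big $X$ with $X-X\subseteq U$. The map $\wp$ is additive and finite-to-one, so $\wp(U)$ contains the neighbourhood $\wp(X)-\wp(X)$.

(c) Suppose not. Take distinct elements $f_0,f_1,\ldots$ of the infinite set $B\cap K$, and put
$$P_{ij}=f_jx_i+\sum_{l\ne i}Bx_l\qquad(0\le i\le n,\ j\in\omega).$$
If $P_{ij}$ met $P_{ij'}$ with $j\ne j'$, then dividing by $f_j-f_{j'}\in K^\times$ would give $x_i\in\sum_{l\ne i}Rx_l$. So for each $i$ the sets $P_{ij}$ are pairwise disjoint. The point $a_\eta=\sum_i f_{\eta(i)}x_i$ therefore lies in $P_{ij}$ exactly when $\eta(i)=j$. This is an ict-pattern of depth $n+1$, a contradiction. ∎

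Let $S$ be the integral closure of $R$ in $\mathbb K$, and fix a non-zero $\varepsilon\in J$. By (a), $J$ lies in every maximal ideal of $R$. By integrality, it lies in every maximal ideal of $S$. In particular $S\ne\mathbb K$. Consider the $K$-definable set
$$D=\{x\in\mathbb K:x^n\in B+Bx+\dots+Bx^{n-1}\}.$$

**Proposition 5.2.** *$S$ is a valuation ring of $\mathbb K$, and $\varepsilon S\subseteq D\subseteq S$.*

*Proof.* **Step 1: $\varepsilon S\subseteq D\subseteq S$, and $S=\bigcup_{a\in K^\times}aD$.**

Clearly $D\subseteq S$. Let $x\in S$. The $R$-module $R[x]$ is finitely generated, so by (c) it is generated by $n$ elements. The determinant trick gives an equation $x^n=\sum_{j<n}r_jx^j$ with $r_j\in R$. For $z\in J$, the equation
$$(zx)^n=\sum_{j<n}z^{n-j}r_j\,(zx)^j$$
has coefficients in $J\subseteq B$. Thus $Jx\subseteq D$, and in particular $\varepsilon x\in D$. By saturation, $Ux\subseteq D$ for some $K$-definable neighbourhood $U$. Since $U$ meets $K^\times$, we get $x\in aD$ for some $a\in K^\times$.

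**Step 2: $S=R+\varepsilon S$.**

Let $\mathcal H$ be the family of $R$-submodules of $\mathbb K$ that contain a non-zero multiple of $S$. It is closed under finite intersections, because $S$ has fraction field $\mathbb K$. Choose $H_1,\dots,H_r\in\mathcal H$ and $x_1,\dots,x_r\in\mathbb K$, with $r\ge0$ maximal, such that
$$x_j\in H_i\iff i\ne j.$$
The maximum exists, since (c) forces $r\le n$. Put $H_*=\bigcap_iH_i\in\mathcal H$, with $H_*=\mathbb K$ if $r=0$.

Every $H\in\mathcal H$ containing $x_1,\dots,x_r$ contains $H_*$. Otherwise we could add $H_{r+1}=H$ and any $x_{r+1}\in H_*\setminus H$, contradicting maximality.

By (a), there is $b\ne0$ with $bx_j\in J$ for all $j$. For any $\delta\ne0$, the module $b^{-1}(J+\delta\varepsilon S)$ belongs to $\mathcal H$ and contains every $x_j$. Hence
$$bH_*\subseteq J+\delta\varepsilon S\subseteq B+\delta D.$$
As $bH_*$ contains a non-zero multiple of $S\supseteq D$, we have shown that
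$$\exists c\ne0\ \ \forall\delta\ne0\quad cD\subseteq B+\delta D.$$
This is a first-order statement over $K$, so it has a witness $c\in K^\times$. Taking $\delta=\varepsilon$ gives $cD\subseteq R+\varepsilon S$. The right side is a $K$-vector space, so it contains $S$ by Step 1.

**Step 3: if $e\in S$ and $e(1-e)\in\varepsilon S$, then $e$ or $1-e$ is a unit of $S$.**

By Step 2, choose $f\in R$ with $f-e\in\varepsilon S$. Then $z=f(1-f)$ lies in $R\cap\varepsilon S$. As in Step 1, $z/\varepsilon$ satisfies a monic equation of degree $n$ over $R$. Multiplying that equation by $\varepsilon^n$ gives $z^n\in\varepsilon R\subseteq J$.

Expanding $1=(f+(1-f))^{2n}$ gives an element $g\in f^nR$ with $1-g\in(1-f)^nR$. Then $\wp(g)\in z^nR\subseteq J$. By (b), $\wp(g)=\wp(h)$ for some $h\in J$, so $g=h$ or $g=1-h$. By (a), one of $1-g$ and $g$ is a unit of $R$. Hence so is one of $1-f$ and $f$. The claim follows, because $f-e$ lies in every maximal ideal of $S$.

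**Step 4: $S$ is a valuation ring.**

Let $x\ne0$. Apply (c) to the elements $\varepsilon^{j^2}x^j$ for $0\le j\le n$. For some $i$ and some $r_j\in R$,
$$\varepsilon^{i^2}x^i=\sum_{j\ne i}r_j\varepsilon^{j^2}x^j.$$
Put $y=\varepsilon^{2i}x$. Since $j^2-i^2=(j-i)^2+2i(j-i)$, dividing by the left side gives
$$1=\sum_{j\ne i}r_j\,\varepsilon^{(j-i)^2}y^{j-i}.$$
Let $e$ be the sum of the terms with $j>i$. Then
$$e\in\varepsilon yR[y]\qquad\text{and}\qquad 1-e\in\varepsilon y^{-1}R[y^{-1}].$$
So both $e$ and $e(1-e)/\varepsilon$ lie in $R[y]\cap R[y^{-1}]$. This intersection lies in every valuation ring of $\mathbb K$ containing $R$, because such a ring contains $y$ or $y^{-1}$. Hence it lies in $S$, and Step 3 applies to $e$.

If $e$ is a unit of $S$, then $1\in yS[y]$. So $y^{-1}$ is integral over $S$, and $x^{-1}=\varepsilon^{2i}y^{-1}\in S$. If $1-e$ is a unit, then in the same way $y\in S$, and so $\varepsilon^{2n}x\in S$. By Step 1, the element $c=\varepsilon^{2n+1}$ therefore satisfies
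$$\forall x\ne0\quad(cx\in D\ \text{ or }\ cx^{-1}\in D).$$
This is a first-order condition on $c$ over $K$, so some $c\in K^\times$ satisfies it too. For that $c$ we have $c^{-1}D\subseteq S$. Thus $S$ contains $x$ or $x^{-1}$ for every $x\ne0$. ∎

**Proof of part 3 of the Theorem.**

*Existence.* By Proposition 5.2, $D$ is co-embeddable with the valuation ring $S\ne\mathbb K$. So $D$ generates a V-topology on $\mathbb K$. As $K\preceq\mathbb K$, the set $D\cap K$ generates a V-topology on $K$, and this topology is definable.

*Uniqueness.* Let $\sigma$ be a definable V-topology on $K$. Choose a definable $\sigma$-neighbourhood $U\subseteq K$ with $1\notin UU$. The set $\{0\}\cup(K\setminus U)^{-1}$ is $\sigma$-bounded and contains $U$, so it generates $\sigma$. It also contains $x$ or $x^{-1}$ for every $x\in K^\times$. Let $C$ be the corresponding $K$-definable subset of $\mathbb K$, and put
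$$O=\bigcup_{a\in K^\times}aC.$$
The closure properties of $\sigma$-bounded sets show that this union is directed and that $O$ is a ring containing $K$. It is a valuation ring, since $C\cup C^{-1}=\mathbb K$. By saturation $O\ne\mathbb K$, since $K$ is not $\sigma$-bounded.

The equality $C\cup C^{-1}=\mathbb K$ also shows that $C$ is big. So $C-C$ is a $\tau$-neighbourhood, and $B\subseteq a(C-C)\subseteq O$ for some $a\in K^\times$. Hence $R\subseteq O$. As $O$ is integrally closed, $D\subseteq S\subseteq O$. By saturation, $D\subseteq a'C$ for some $a'\in K^\times$.

In the other direction, choose $\delta\ne0$ with $\delta^{-1}\notin O$. For non-zero $x\in O$ we have $(\delta x)^{-1}\notin O$. Since $S\subseteq O$ is a valuation ring, this gives $\delta x\in S$. Therefore $\varepsilon\delta C\subseteq\varepsilon S\subseteq D$.

So $C$ and $D$ are co-embeddable. As $K\preceq\mathbb K$, so are $C\cap K$ and $D\cap K$. Thus $\sigma$ is the topology generated by $D\cap K$. ∎
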